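\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rk}{\mathrm{rk}\,}

\numberwithin{equation}{subsection}

\begin{document}
\title[Evasive shellable balls]{Evasive shellable balls and nerves of convex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every $d\geq 3$, a shellable simplicial $d$-ball that is evasive. The basic example has dimension $3$ and $34$ vertices. It contains a complete graph on four vertices with two knotted $4$-cycles, and these knots impose incompatible conditions on the order in which the vertices can be removed. The same method produces shellable $3$-balls on which every decision tree has arbitrarily many evaders. We also give negative answers to two questions by Jeffs and Novik: the nerve of a cover of a convex set by convex open sets can be evasive, and a shellable ball need not be such a nerve, even if it is vertex decomposable.
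\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper compares three combinatorial explanations for the contractibility of a triangulated ball. A simplicial $d$-ball is {\em shellable} if it can be assembled one facet at a time, in such a way that each new facet is attached along a union of $(d-1)$-faces. The standard example is the part of the boundary of a simplicial polytope that is visible from a general exterior point \cite{BM}. One can also try to assemble a complex one vertex at a time. A simplicial complex is {\em non-evasive} if it is a point, or if it has a vertex whose link and deletion are both non-evasive. This notion was introduced by Kahn, Saks and Sturtevant \cite{KSS}. It means that one can decide whether an unknown set of vertices is a face without asking about every vertex.

Both properties imply that a ball is collapsible, and both hold for vertex decomposable balls, in particular for all balls of dimension at most $2$. Benedetti and Lutz studied their relation in \cite{BL}. They proved that Rudin's unshellable $3$-ball is non-evasive, and they constructed a collapsible $3$-ball that is evasive. Their evasive ball is not shellable. This leaves the question whether every shellable ball is non-evasive, which, as far as we know, has remained open. Our main result (Theorem \ref{theo:evasive}) shows that the answer is negative in every dimension $d\geq 3$. In fact, shellability gives no bound at all on the number of inputs that force a decision tree to ask about every vertex (Corollary \ref{coro:evaders}).

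Knots with few edges are a classical obstruction to shellability and collapsibility; see \cite{Lick,HZ,EH,Ben}. Here we need an obstruction that is compatible with shellability. Hachimori and Ziegler showed in \cite{HZ} that a shellable $3$-sphere can contain a knot with four edges. We will see that such a knot restricts the order in which the vertices can be added: the last two of its four vertices must be opposite to each other. We then construct a shellable sphere with two knots on the {\em same} four vertices, for which these restrictions contradict each other. The construction is carried out in Section \ref{sec:spheres}, and the restriction is deduced in Section \ref{sec:evasive} from a bound on the rank of the knot group (Proposition \ref{prop:bridge}).

In Section \ref{sec:convex}, we turn to a third source of contractible complexes. A complex is {\em convex union representable} if it is the nerve of a finite family of convex open sets whose union is convex. Such complexes arise in the theory of convex neural codes. Chen, Frick and Shiu proved that they are collapsible \cite{CFS}, and Jeffs and Novik showed that the converse is false \cite{JN}. In Section 10 of \cite{JN}, they ask whether every convex union representable complex is non-evasive, and whether every shellable, or constructible, ball is convex union representable. We answer both questions in the negative. For the first, six polygons in the plane suffice (Proposition \ref{prop:pentagon}). For the second, we show that convexity bounds the linking numbers of short cycles, and that the spheres from Section \ref{sec:spheres} give rise to vertex decomposable balls that violate this bound (Theorem \ref{theo:notCUR}).

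\section{Shellable spheres from two-bridge links}\label{sec:spheres}
\subsection{Shellable and non-evasive complexes}\label{ss:defs}
All simplicial complexes are finite, and we use the same symbol for a complex and its geometric realization. Let $v$ be a vertex of a complex $\Delta$. The {\em deletion} $\del(v)$ consists of the faces that do not contain $v$, and $\link(v)$ consists of the faces $\sigma$ of $\del(v)$ such that $\sigma\cup\{v\}\in\Delta$. We write $\Sigma\Delta$ for the suspension of $\Delta$, that is, its join with two points. If $F$ is a facet of a simplicial $3$-sphere $S$, then $S-F$ denotes the $3$-ball obtained by removing $F$ and keeping its proper faces.

\begin{definition}
Let $\Delta$ be a simplicial complex.
\begin{enumerate}
\item We call $\Delta$ {\em non-evasive} if it is a single vertex, or if it has a vertex $v$ such that $\link(v)$ and $\del(v)$ are non-evasive. Otherwise, we call it {\em evasive}.
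\item If $\Delta$ is pure of dimension $d$, then a {\em shelling} is an order on its facets such that every facet but the first meets the union of its predecessors in a pure complex of dimension $d-1$. We call $\Delta$ {\em shellable} if it has a shelling.
\item We call $\Delta$ {\em vertex decomposable} if it is a simplex, or if it is pure and has a vertex $v$ such that $\link(v)$ and $\del(v)$ are vertex decomposable.
\end{enumerate}
\end{definition}

We will use the following known results.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item\label{it:contr} Non-evasive complexes are contractible \cite{KSS}.
\item\label{it:PB} Vertex decomposable complexes are shellable. Simplicial $2$-balls, and barycentric subdivisions of shellable complexes, are vertex decomposable. Suspension preserves shellability and vertex decomposability \cite{PB}.
\item\label{it:BL} Vertex decomposable balls are non-evasive \cite{BL}.
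\item\label{it:DK} Every simplicial $2$-sphere is shellable. If a subcomplex $D$ is a disk, then there is a shelling in which the triangles of $D$ come first \cite{DK}.
\end{enumerate}
\end{prop}

The next lemma is a special case of a result of Welker on joins \cite{Welker}.

\begin{lemma}\label{lemm:susp}
If $\Sigma\Delta$ is non-evasive, then so is $\Delta$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $\Delta$. Let $v$ be a vertex of $\Sigma\Delta$ with non-evasive link and deletion. If $v$ is one of the two suspension points, then its link is $\Delta$. Otherwise, its link and deletion are the suspensions of its link and deletion in $\Delta$, and the latter are non-evasive by the induction hypothesis.
\end{proof}

\subsection{Layered spheres}\label{ss:layered}
We first describe some cell decompositions of the $3$-sphere with only four vertices. They are a variant of the layered decompositions of two-bridge link complements by Sakuma and Weeks \cite{SW}.

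Let $Q$ be the quotient of $\R^2$ by the group generated by the point reflections $x\mapsto 2a-x$ with $a\in\Z^2$. This is a $2$-sphere, on which $\mathrm{GL}_2(\Z)$ acts. The image of $\Z^2$ in $Q$ is a set of four points, which we identify with $(\Z/2\Z)^2$. For a primitive vector $u\in\Z^2$, considered up to sign, we denote by $\gamma(u)$ the image of $\Z^2+[0,1]u$ in $Q$. It consists of two disjoint arcs, which match each of the four points $x$ with $x+u$.

Let $(u,v)$ be a basis of $\Z^2$. Then $\gamma(u)\cup\gamma(v)$ is a circle that cuts $Q$ into two quadrilaterals. In each of them, one diagonal is an arc of $\gamma(u+v)$ and the other is an arc of $\gamma(u-v)$. This is clear for the standard basis, and the general case follows from the action of $\mathrm{GL}_2(\Z)$. We call $\{u,v,u+v\}$ a {\em Farey triple}. Its six arcs give $Q$ the cell structure of the boundary of a tetrahedron.

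\begin{definition}
A {\em Farey path} is a sequence $T_0,\ldots,T_k$ of Farey triples such that, for every $i\in\{1,\ldots,k\}$, there is a basis $(u,v)$ of $\Z^2$ with
$$T_{i-1}=\{u,v,u-v\},\qquad T_i=\{u,v,u+v\}.$$
We denote the circle $\gamma(u)\cup\gamma(v)$ by $Z_i$.
\end{definition}

Fix a Farey path. We view $S^3$ as $Q\times\R$ with a point added at each end, and we choose piecewise linear functions $h_0\leq\ldots\leq h_k$ on $Q$ such that $h_{i-1}$ and $h_i$ agree exactly on $Z_i$. Let $Q_i$ be the graph of $h_i$, with the cell structure given by $T_i$. These graphs cut $S^3$ into $2k+2$ closed $3$-cells. One lies below $Q_0$ and one lies above $Q_k$. For every $i\geq 1$, there are two cells between $Q_{i-1}$ and $Q_i$, one over each quadrilateral bounded by $Z_i$. Each of the $3$-cells is a tetrahedron, and we obtain a regular cell decomposition $X$ of $S^3$ with four vertices. We call $X$ the {\em layered sphere} of the Farey path.

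We list the $3$-cells of $X$ from the bottom to the top. Then every cell other than the first and the last meets the union of its predecessors in a disk, namely, its bottom quadrilateral.

For $u\in T_0$, let $e^-(u)$ be the pair of edges of $Q_0$ over $\gamma(u)$. For $u'\in T_k$, let $e^+(u')$ be the pair of edges of $Q_k$ over $\gamma(u')$. If $u'\neq\pm u$, then
$$L(u,u')=e^-(u)\cup e^+(u')$$
is a link in $S^3$.

\begin{lemma}\label{lemm:twobridge}\leavevmode
\begin{enumerate}
\item\label{it:knot} If $\det(u,u')$ is odd and different from $\pm1$, then $L(u,u')$ is a cycle with four edges, and the group $\pi_1(S^3\setminus L(u,u'))$ is not cyclic.
\item\label{it:link} If $u=(1,0)$ and $u'=(1,2n)$ with $n\geq 1$, then $L(u,u')$ consists of two cycles with two edges each, and their linking number is $\pm n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $h_0\leq h_k$, the projection to $Q$ gives a diagram of $L(u,u')$ in which $\gamma(u')$ passes over $\gamma(u)$ at every crossing. This is the usual normal form of a two-bridge link; see Chapter 12 of \cite{BZ}.

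\eqref{it:knot} The vectors $u$ and $u'$ are different modulo $2$, so that the two matchings form a $4$-cycle. The double cover of $Q$ branched at the four vertices is the torus $\R^2/2\Z^2$. The double cover of $S^3$ branched along $L(u,u')$ is obtained by gluing two solid tori to this torus, with meridians in the directions $u$ and $u'$. Its fundamental group therefore has order $|\det(u,u')|>1$. If the knot group were cyclic, then it would be generated by a meridian, and the branched double cover would be simply connected.

\eqref{it:link} Now the two matchings coincide. The lower edge of the first component projects to the image of the lines $y\in2\Z$, and its upper edge to the image of the segment from $(0,0)$ to $(1,2n)$. The lower edge of the second component projects to the image of the lines $y\in 1+2\Z$. Thus the first component passes over the second exactly at $y=1,3,\ldots,2n-1$. At all these points we have $0<x<1$, and translations in $\{0\}\times2\Z$ show that the $n$ crossings have the same sign.
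\end{proof}

\subsection{Shellable subdivisions}\label{ss:subdiv}
A layered sphere has multiple edges. We can turn it into a simplicial complex while leaving some of the edges intact. Let $E$ be a set of edges of $X$, no two of which have the same pair of endpoints. We subdivide every edge outside $E$ at a new vertex; the $1$-skeleton is then a simple graph. Next we replace every $2$-cell, and afterwards every $3$-cell, by the cone over its subdivided boundary from a new interior vertex. Since the boundaries of the cells are embedded spheres, the result is a simplicial $3$-sphere, which we denote by $S(X,E)$.

\begin{prop}\label{prop:shell}
The simplicial sphere $S(X,E)$ is shellable.
\end{prop}
\begin{proof}
We treat the $3$-cells of $X$ from the bottom to the top. Let $c$ be such a cell, let $a$ be its cone point, and let $D$ be its intersection with the preceding cells. Then $D$ is empty for the first cell, it equals $\partial c$ for the last, and it is a disk otherwise. By Proposition \ref{prop:known}\eqref{it:DK}, the subdivided sphere $\partial c$ has a shelling $t_1,\ldots,t_s$ in which the triangles of $D$ come first. We add the tetrahedra $a\ast t_1,\ldots,a\ast t_s$ in this order.

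For $i\geq2$, set $J_i=t_i\cap(t_1\cup\ldots\cup t_{i-1})$; this is a non-empty union of edges. The tetrahedron $a\ast t_i$ meets its predecessors in $(a\ast J_i)\cup(t_i\cap D)$. The intersection $t_i\cap D$ is either equal to $t_i$ or contained in $J_i$, so that this union is pure of dimension $2$. Finally, $a\ast t_1$ meets its predecessors in $t_1$, unless $c$ is the first cell.
\end{proof}

\begin{example}\label{exam:fib}
Consider the vectors
$$u_0=(1,0),\quad u_1=(0,1),\quad u_2=(1,1),\quad u_3=(1,2),\quad u_4=(2,3),\quad u_5=(3,5).$$
They satisfy $u_{i+2}=u_i+u_{i+1}$, so that the triples $T_i=\{u_i,u_{i+1},u_{i+2}\}$, for $0\leq i\leq3$, form a Farey path. Its layered sphere $X$ has $4$ vertices, $12$ edges, $16$ triangles and $8$ tetrahedra. The vectors $u_0$, $u_1$ and $u_5$ are pairwise different modulo $2$. Hence
$$E=e^-(u_0)\cup e^-(u_1)\cup e^+(u_5)$$
is a complete graph on the four vertices. The sphere $S(X,E)$ is shellable, and it has $4+6+16+8=34$ vertices. The graph $E$ contains the two $4$-cycles $L(u_0,u_5)$ and $L(u_1,u_5)$. Since $\det(u_0,u_5)=5$ and $\det(u_1,u_5)=-3$, both have a non-cyclic knot group, by Lemma \ref{lemm:twobridge}.
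\end{example}

\section{Shellable {\em vs.} non-evasive balls}\label{sec:evasive}
\subsection{Lower links}\label{ss:lower}
Let $<$ be a total order on the vertices of a simplicial complex $\Delta$. The {\em lower link} $\link^-(v)$ of a vertex $v$ is the subcomplex of $\link(v)$ induced on the vertices smaller than $v$. Writing $b_1$ for the first Betti number, we set
$$\mu(\Delta,<)=\sum_v b_1(\link^-(v)),\qquad \mu(\Delta)=\min_{<}\mu(\Delta,<).$$
In the language of piecewise linear Morse theory, $\mu(\Delta,<)$ counts the critical points of index $2$, with multiplicities, of a simplexwise linear function that orders the vertices by $<$.

\begin{lemma}\label{lemm:mu}\leavevmode
\begin{enumerate}
\item\label{it:muzero} If $\Delta$ is non-evasive, then $\mu(\Delta)=0$.
\item\label{it:muball} If $F$ is a facet of a simplicial $3$-sphere $S$, then $\mu(S-F)\geq\mu(S)$.
\end{enumerate}
\end{lemma}
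\begin{proof}
\eqref{it:muzero} This is clear for a point. Otherwise, we choose a vertex $v$ with non-evasive link and deletion, we order the vertices of $\del(v)$ by induction, and we put $v$ last. Then $\link^-(v)=\link(v)$ is contractible, and the other lower links are those of $\del(v)$.

\eqref{it:muball} The two complexes have the same vertices. For a given order, their lower links agree except at the largest vertex of $F$, where one open triangle is removed. This cannot decrease $b_1$.
\end{proof}

\subsection{A bridge inequality for vertex orders}\label{ss:bridge}
Let $S$ be a simplicial $3$-sphere with a total order on its vertices, and let $L$ be a subcomplex that is a disjoint union of cycles. A vertex of $L$ is a {\em peak} if it is larger than its two neighbours on $L$. We denote the number of peaks by $p(L,<)$, and we write $\rk G$ for the minimal number of generators of a group $G$.

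The following proposition adapts the classical fact that the bridge number of a link bounds the rank of its group. Related inequalities for shellings and discrete Morse functions were proved in \cite{Lick,EH,Ben}, and we follow \cite{Lick,Ben} in reading off generators from the dual cell decomposition.

\begin{prop}\label{prop:bridge}
We have
$$\rk\pi_1(S\setminus L)\leq p(L,<)+\mu(S,<).$$
\end{prop}
\begin{proof}
For every non-empty face $\sigma$ of $S$, let $\sigma^*$ be the closed dual cell, of dimension $3-\dim(\sigma)$. The union $Y$ of the cells $\sigma^*$ with $\sigma\notin L$ is a deformation retract of $S\setminus L$. For every vertex $v$, we consider the subcomplexes
$$Y_{>v}=\bigcup_{\sigma\notin L,\ \max\sigma>v}\sigma^*,\qquad P_v=\bigcup_{\sigma\notin L,\ v\in\sigma}\sigma^*,\qquad R_v=P_v\cap Y_{>v}$$
of $Y$. Running through the vertices in decreasing order, we build $Y$ from the empty set by attaching $P_v$ to $Y_{>v}$ along $R_v$.

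If $v\notin L$, then $P_v$ is the ball $v^*$. If $v\in L$, then $P_v$ is obtained from the $2$-sphere $\partial v^*$ by removing the two open $2$-cells dual to the edges of $L$ at $v$. In that case, $P_v$ has the homotopy type of a circle, and the boundary of either removed cell generates $\pi_1(P_v)$.

Next, we describe $R_v$. The cell structure on $\partial v^*$ is dual to the simplicial $2$-sphere $\link(v)$. Under this identification, the union $R'_v$ of all the cells $\sigma^*$ with $v\in\sigma$ and $\max\sigma>v$ is a deformation retract of $\link(v)\setminus\link^-(v)$. By Alexander duality, $R'_v$ is either empty or has $b_1(\link^-(v))+1$ connected components. We obtain $R_v$ from $R'_v$ by removing the open $2$-cells dual to the edges of $L$ that join $v$ to a larger vertex. This does not change the number of components. If $v$ lies on $L$ and is not a peak, then there is at least one such edge, and $R_v$ contains the boundary of its dual cell.

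For a finite cell complex $W$, let $\rho(W)$ be the sum of the ranks of the fundamental groups of its components. We estimate the change of $\rho$ when $P_v$ is attached. If $R_v$ is empty, then $P_v$ is a new component, and $\rho$ increases by $1$ if $v\in L$ and by $0$ otherwise; in the first case, $v$ is a peak. If $R_v$ is not empty, then we glue along its components one at a time and apply van Kampen's theorem. Unless $v$ is a peak, we can start with a component whose fundamental group surjects onto $\pi_1(P_v)$, and this first gluing does not increase $\rho$. If $v$ is a peak, then the first gluing increases $\rho$ by at most $1$. Each of the remaining $b_1(\link^-(v))$ gluings also increases $\rho$ by at most $1$. The result follows by summing over all the vertices.
\end{proof}

\subsection{Evasive shellable balls}\label{ss:main}
\begin{lemma}\label{lemm:K4}
Let $C$ and $C'$ be distinct $4$-cycles in a complete graph on four vertices. For every total order on the vertices, at least one of $C$ and $C'$ has a single peak.
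\end{lemma}
\begin{proof}
If a $4$-cycle has two peaks, then these are the two largest vertices, and the edge between them does not belong to the cycle. But each of the six edges of the complete graph belongs to $C$ or to $C'$.
\end{proof}

\begin{theorem}\label{theo:evasive}\leavevmode
\begin{enumerate}
\item\label{it:alld} For every $d\geq3$, there exists a shellable simplicial $d$-ball that is evasive. For $d=3$, there is such a ball with $34$ vertices.
\item\label{it:allm} For every $m\geq1$, there exists a shellable simplicial $3$-ball $B_m$ such that $\mu(B_m)\geq m$.
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{it:alld} Let $S=S(X,E)$ be the shellable sphere from Example \ref{exam:fib}, and let $<$ be any order on its vertices. By Lemma \ref{lemm:K4}, one of the two knotted $4$-cycles in $E$ has a single peak. Its group is not cyclic, so that Proposition \ref{prop:bridge} gives $2\leq1+\mu(S,<)$. Hence $\mu(S)\geq1$.

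Let $F$ be the last facet in a shelling of $S$. Then $S-F$ is a shellable $3$-ball with $34$ vertices, and it is evasive by Lemma \ref{lemm:mu}. Its $(d-3)$-fold suspension is a shellable $d$-ball, which is evasive by Lemma \ref{lemm:susp}.

\eqref{it:allm} Given two shelled $3$-spheres, we can remove the last facet of the first and the first facet of the second, and identify the boundaries of these facets. Concatenating the remaining parts of the two shellings gives a shelling of this connected sum. If the second sphere is the boundary of a $4$-simplex, then every order on its facets is a shelling. In that case, we can arrange that the new last facet arises from the old one by exchanging any prescribed vertex for a new one.

We form in this way a connected sum $S_m$ of $m$ copies of $S$. Between consecutive copies, we insert eight boundaries of $4$-simplices, each time exchanging the oldest vertex of the last facet. Then the $2$-sphere along which the fourth and the fifth of these are glued is disjoint from all the copies of $S$. Thus the $m$ copies of the graph $E$ are separated from each other by disjoint $2$-spheres. The knot types of their cycles are unchanged, since we have only replaced tetrahedra by $3$-balls.

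Let $<$ be an order on the vertices of $S_m$. In each copy of $E$, we choose a knotted $4$-cycle with a single peak. The union $L$ of these cycles is a split link, so that $\pi_1(S_m\setminus L)$ is a free product of $m$ non-cyclic groups. By Grushko's theorem, its rank is at least $2m$. Proposition \ref{prop:bridge} now yields
$$2m\leq m+\mu(S_m,<).$$
We obtain $B_m$ by removing the last facet of $S_m$, and we conclude by Lemma \ref{lemm:mu}\eqref{it:muball}.
\end{proof}

The bound $d\geq3$ is optimal, because balls of dimension at most $2$ are vertex decomposable, and therefore non-evasive.

\subsection{The number of evaders}\label{ss:evaders}
Let $\Delta$ be a simplicial complex on a finite ground set $V$. A {\em decision tree} for $\Delta$ determines whether an unknown subset $\sigma\subset V$ is a face, by adaptively asking questions of the form ``does $v$ belong to $\sigma$?''. An {\em evader} is a subset $\sigma$ for which the tree asks about every element of $V$. The complex $\Delta$ is non-evasive if and only if it has a decision tree without evaders \cite{KSS}. Forman proved that the number of evaders of any decision tree is at least twice the sum of the reduced Betti numbers of $\Delta$ \cite{Forman}. This says nothing about a ball, but we can apply it to the lower links.

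\begin{corollary}\label{coro:evaders}
Every decision tree for the shellable $3$-ball $B_m$ has at least $2m$ evaders.
\end{corollary}
\begin{proof}
We follow the branch of the tree on which all the answers are negative. We order the vertices so that those queried earlier on this branch are larger, and those that are never queried are the smallest. The latter span a face of $B_m$, so that they do not contribute to $\mu(B_m,<)$. If the first positive answer occurs at $v$, then the rest of the tree is a decision tree for $\link^-(v)$ on the ground set of vertices smaller than $v$. By Forman's theorem, it has at least $2b_1(\link^-(v))$ evaders. Adding $v$ to them gives evaders of the whole tree with largest element $v$. Hence there are at least $2\mu(B_m,<)\geq2m$ evaders.
\end{proof}

\section{Application: two questions by Jeffs and Novik}\label{sec:convex}
\subsection{Convex union representable complexes}\label{ss:CUR}
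The {\em nerve} of a finite family of sets $(U_v)_{v\in V}$ is the simplicial complex whose non-empty faces are the non-empty subsets $\sigma\subset V$ such that $\bigcap_{v\in\sigma}U_v\neq\emptyset$.

\begin{definition}[Jeffs--Novik]
A simplicial complex is {\em convex union representable} if it is the nerve of a finite family of convex open sets in some $\R^N$ whose union is convex.
\end{definition}

The nerve of a finite family of compact convex sets with convex union is convex union representable: adding a sufficiently small open ball to all the sets preserves the nerve and the convexity of the union. The first question by Jeffs and Novik is settled by an elementary example.

\begin{prop}\label{prop:pentagon}
There is a family of six convex open sets in $\R^2$ whose union is convex and whose nerve is evasive.
\end{prop}
\begin{proof}
Let $x_i$, $i\in\Z/5\Z$, be the vertices of a regular pentagon, in cyclic order. Let $U_i$ be the closed triangle with vertices $x_{i-1},x_i,x_{i+1}$, and let $U_\infty$ be the small closed pentagon bounded by the five diagonals. The union of these six polygons is the original pentagon.

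We have $U_{i-1}\cap U_{i+1}=\{x_i\}$, and the only other polygon that contains $x_i$ is $U_i$. The intersection $U_\infty\cap U_i\cap U_{i+1}$ is a vertex of $U_\infty$. Among any three elements of $\Z/5\Z$, there are two of the form $i-1$ and $i+1$. It follows that the facets of the nerve are the ten triangles
$$\{i-1,i,i+1\},\qquad\{\infty,i,i+1\}\qquad(i\in\Z/5\Z).$$
The link of $\infty$ is a $5$-cycle, and the link of $i$ is a graph that contains the $3$-cycle on $\infty$, $i-1$ and $i+1$. No vertex has a contractible link, so that the nerve is evasive.
\end{proof}

\begin{remark}
The nerve in this proof is Bj\"orner's example of a collapsible evasive complex; see \cite{Jonsson}. Only its representation by convex sets is new here.
\end{remark}

To pass from dimension $3$ to higher dimensions in the second question, we will need the following result from \cite{JN}. We recall the short argument.

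\begin{lemma}\label{lemm:suspCUR}
If $\Sigma\Delta$ is convex union representable, then so is $\Delta$.
\end{lemma}
\begin{proof}
The convex open sets $U$ and $U'$ attached to the two suspension points are disjoint. Let $H$ be a hyperplane that separates them; it meets neither of them. For every non-empty face $\sigma$ of $\Delta$, the convex set $\bigcap_{v\in\sigma}U_v$ meets $U$ and $U'$, and therefore $H$. Thus the sets $U_v\cap H$ have nerve $\Delta$. Their union is the intersection of $H$ with the union of the original family, which is convex.
\end{proof}

\subsection{A bound on linking numbers}\label{ss:linking}
The definition of convex union representability puts no restriction on the ambient dimension. As in the treatment of complexes with few free faces in \cite{JN}, we reduce it by passing to the convex hull of a few well-chosen points. We then use the fact that polygons with few sides have small linking numbers, a familiar obstruction to linear embeddings (see for instance \cite{Brehm}).

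\begin{prop}\label{prop:linking}
Let $F$ be a facet of a simplicial $3$-sphere $S$. Let $C$ and $C'$ be disjoint cycles in $S$, with $\ell$ and $\ell'$ edges, such that $C\cup C'$ is an induced subcomplex disjoint from $F$. If the ball $B=S-F$ is convex union representable, then
$$|\lk(C,C')|\leq\frac{\ell\ell'}{2}.$$
\end{prop}
\begin{proof}
Let $(U_v)$ be a family of convex open sets in $\R^N$ with convex union and nerve $B$. We write $F=\{1,2,3,4\}$.

\subsubsection*{Step 1: a map of degree $\pm1$}
For every $j\in F$, the triangle $F\setminus\{j\}$ is a face of $B$, so that we can choose a point $p_j$ that lies in $U_i$ for all $i\in F\setminus\{j\}$. Let $T\subset\R^3$ be a tetrahedron with vertices $q_1,\ldots,q_4$, and consider the affine map $T\to\R^N$ that sends $q_j$ to $p_j$. Let $V_v$ be the inverse image of $U_v$. The sets $V_v$ are convex and open in $T$, and they cover $T$ because the union of the $U_v$ is convex. For $i\in F$, the set $V_i$ contains the facet of $T$ opposite to $q_i$. We may therefore replace $V_v$ by $V_v\setminus\partial T$ for all $v\notin F$, and we still have a cover of $T$ by convex sets that are open in $T$. Its nerve is a subcomplex of $B$.

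We choose a partition of unity $(\varphi_v)$ on $T$ such that $\varphi_v$ is positive exactly on $V_v$. Using the $\varphi_v$ as barycentric coordinates, we get a continuous map
$$f\colon(T,\partial T)\to(B,\partial B),$$
where $\partial B=\partial F$. Let $\iota\colon\partial T\to\partial F$ be the simplicial homeomorphism with $\iota(q_j)=j$. On the facet opposite to $q_i$, the $i$-th coordinate of $\iota$ vanishes and that of $f$ is positive. Thus $\iota^{-1}\circ f$ is a self-map of the $2$-sphere $\partial T$ without fixed points, and $f$ has degree $\pm1$.

\subsubsection*{Step 2: pulling back the cycles}
Let $O$ be the union of the open stars of the vertices of $C$, and set
$$A=f^{-1}(O)=\bigcup_{v\in C}V_v.$$
We define $O'$ and $A'$ in the same way for $C'$. By our assumptions on $C\cup C'$, the open sets $O$ and $O'$ are disjoint, they lie in the interior of $B$, and they deformation retract onto $C$ and $C'$. Consequently, $A$ and $A'$ are disjoint open subsets of $\R^3$.

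We identify $B$ with the closed unit ball in $\R^3$. We choose smooth oriented knots $\kappa\subset O$ and $\kappa'\subset O'$ in the homology classes of $C$ and $C'$, and a Seifert surface $\Theta$ for $\kappa$ in the interior of $B$. Let $g\colon T\to\R^3$ be a smooth approximation of $f$ that is transverse to $\kappa$, $\kappa'$ and $\Theta$. If the approximation is close enough, then $g$ has degree $\pm1$ over a smaller ball that contains $\Theta\cup\kappa'$ and misses $g(\partial T)$. Moreover, $z=g^{-1}(\kappa)$ and $z'=g^{-1}(\kappa')$ are then closed oriented $1$-manifolds in $A$ and $A'$, on which $g$ is homotopic to $f$ as a map to $O$, resp.~$O'$. The maps $z\to\kappa$ and $z'\to\kappa'$ have the same degree as $g$. It follows that $f_*[z]$ generates $H_1(O)\cong\Z$ and that $f_*[z']$ generates $H_1(O')\cong\Z$. Since $z$ bounds $g^{-1}(\Theta)$, we also have
\begin{equation}\label{eq:lk}
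|\lk(z,z')|=|g^{-1}(\Theta)\cdot z'|=|\Theta\cdot g_*z'|=|\lk(C,C')|.
\end{equation}

\subsubsection*{Step 3: straightening the cycles}
By the nerve theorem, $A$ is homotopy equivalent to the nerve of $(V_v)_{v\in C}$, which is a subcomplex of $C$. Since $H_1(A)\neq0$, this nerve is all of $C$. Hence $H_1(A)\cong\Z$, and the surjection $f_*\colon H_1(A)\to H_1(O)$ is an isomorphism.

For every edge $\{v,w\}$ of $C$, we choose a point in $V_v\cap V_w$. Joining these points in cyclic order, we get a closed polygon $P$ with $\ell$ sides, one in each of the convex sets $V_v$ with $v\in C$. The map $f$ sends the side in $V_v$ into the open star of $v$, so that $f(P)$ winds once around $C$. Therefore, $[P]=\pm[z]$ in $H_1(A)$. In the same way, we find a closed polygon $P'\subset A'$ with $\ell'$ sides such that $[P']=\pm[z']$ in $H_1(A')$. By \eqref{eq:lk}, we have $|\lk(P,P')|=|\lk(C,C')|$.

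In a generic planar projection, each side of $P$ crosses each side of $P'$ at most once. The linking number is half of the signed number of these crossings, and the result follows.
\end{proof}

\subsection{Vertex decomposable balls without convex representations}\label{ss:notCUR}
\begin{theorem}\label{theo:notCUR}
For every $d\geq3$, there exists a vertex decomposable simplicial $d$-ball that is not convex union representable. In particular, a ball can be both shellable and non-evasive without being convex union representable.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:known} and Lemma \ref{lemm:suspCUR}, it suffices to prove the first statement for $d=3$. Let $X$ be the layered sphere of the Farey path
$$T_i=\{(0,1),(1,i),(1,i+1)\},\qquad 0\leq i\leq65,$$
and set $L=L((1,0),(1,66))$. By Lemma \ref{lemm:twobridge}\eqref{it:link}, the two components of $L$ have linking number $\pm33$. The sphere $S_0=S(X,\emptyset)$ is shellable by Proposition \ref{prop:shell}, and it contains $L$ as a union of two $4$-cycles. In the barycentric subdivision $S$ of $S_0$, the link $L$ is an induced subcomplex that consists of two $8$-cycles.

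Let $\tau$ be the last facet in a shelling of $S_0$, and let $a$ be the vertex of $\tau$ that is the cone point of a $3$-cell of $X$. We choose a facet $F$ of $S$ that lies in $\tau$ and contains $a$, and we set $B=S-F$. The vertices of $F$ are barycenters of faces of $\tau$ that contain $a$, so that $F$ is disjoint from $L$. Since $33>8\cdot8/2$, Proposition \ref{prop:linking} shows that $B$ is not convex union representable.

The barycenter of $\tau$ is a vertex of $F$. Its link in $B$ is a $2$-sphere minus a triangle, and its deletion from $B$ is the barycentric subdivision of the shellable ball $S_0-\tau$. Both complexes are vertex decomposable by Proposition \ref{prop:known}\eqref{it:PB}. Hence $B$ is vertex decomposable.
\end{proof}

\begin{remark}
The bound $d\geq3$ is again optimal. A path is the nerve of a subdivision of an interval. If we cone off the boundary of a simplicial disk $D$, then we obtain the boundary complex of a simplicial $3$-polytope, by Steinitz's theorem. The Schlegel diagram of the polar polytope, based at the facet dual to the cone point, is a subdivision of a convex polygon whose maximal cells have nerve $D$.
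\end{remark}

\end{document}
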